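\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{^{\operatorname{op}}}
\newcommand{\cts}{^{\operatorname{cts}}}
\newcommand{\pyk}{^{\operatorname{pyk}}}
\newcommand{\coh}{^{\operatorname{coh}}}
\newcommand{\hyp}{^{\operatorname{hyp}}}
\newcommand{\IPt}{\mathbf{Pt}}
\newcommand{\IPyk}{\mathbf{Pyk}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pyk}{Pyk}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Lp}{Lp}

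\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Pyknotic exodromy for all bounded coherent $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pyknotification of an arbitrary bounded coherent $\infty$-topos $\X$ consists of those continuous functors from the pyknotic $\infty$-category of points of $\X$ to pyknotic spaces that satisfy descent along ultrapowers. For spectral $\X$, Wolf showed that the pyknotification is an $\infty$-category of pyknotic presheaves and deduced that it is locally weakly contractible. We determine exactly for which $\X$ each of these two conclusions holds.
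\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results}

Let $\X$ be a bounded coherent $\infty$-topos and let $\X_0$ be its $\infty$-pretopos of truncated coherent objects. The \emph{pyknotification} of $\X$ is the $\infty$-topos
\[
\X\pyk=\Sh\hyp_{\operatorname{eff}}(\Pro(\X_0))
\]
of hypersheaves for the effective epimorphism topology; see \cite[Construction 3.3.2]{BH} and \cite[Definition 2.10]{Wolf}. Applied to the \'etale $\infty$-topos of a qcqs scheme, this construction gives the hypercomplete pro-\'etale $\infty$-topos of Bhatt and Scholze \cite{BS}.

The points of $\X$ form a pyknotic $\infty$-category $\IPt(\X)$. Its value on an extremally disconnected set $K$ is the $\infty$-category of left exact left adjoints $M\colon\X\to\Sh(K)$. We call $M$ \emph{coherent} if $M(A)$ is locally constant with $\pi$-finite stalks for all $A\in\X_0$, and write $\IPt\coh(\X)\subseteq\IPt(\X)$ for the resulting full pyknotic subcategory. Suppose that $\X$ is \emph{spectral}, which means that all endomorphisms of points are invertible. Then every point is coherent, and $\IPt\coh(\X)$ is the profinite stratified shape of Barwick, Glasman and Haine (see \cite[\S 13.5]{BGH} and \cite{Haine}). In this situation Wolf \cite[Theorem 1.1]{Wolf} proved that
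\begin{equation}\label{eq:wolf}
\X\pyk\simeq\Fun\cts\big(\IPt\coh(\X),\IPyk(\Sp)\big),
\end{equation}
where $\IPyk(\Sp)$ is the pyknotic $\infty$-category $K\mapsto\Pyk(\Sp)_{/K}$ of pyknotic spaces.

Spectrality is a strong restriction. It excludes the big Zariski, \'etale and fppf topoi, as well as the classifying topos of any one-sorted coherent theory with an infinite model. Our purpose is to describe $\X\pyk$ without it.

A continuous functor $F\colon\IPt(\X)\to\IPyk(\Sp)$ amounts to a functorial assignment of a space $F(K,M)$ to each pair $(K,M)$ as above, which takes finite disjoint unions to products. Let $u$ be an ultrafilter on a set. The ultrapowers $M_k^u$ of the stalks of $M$ are again points of $\X$. Pushing this family forward along the inclusion $j\colon K^\delta\to\beta K^\delta$ of the underlying set of $K$ into its Stone--\v{C}ech compactification, we get a new pair
\[
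R_u(K,M)=\big(\beta K^\delta,\ j_*(M_k^u)_{k\in K}\big),
\]
which maps naturally to $(K,M)$. We say that $F$ satisfies \emph{ultrapower descent} if for all $u$ and all $W=(K,M)$ the augmented semicosimplicial space
\[
F(W)\longrightarrow F(R_uW)\rightrightarrows F(R_uR_uW)\ \cdots
\]
is a limit diagram.

\begin{theorem}\label{thm:main}
For every bounded coherent $\infty$-topos $\X$ there is a fully faithful functor
\[
\X\pyk\longrightarrow\Fun\cts\big(\IPt(\X),\IPyk(\Sp)\big)
\]
with a left exact left adjoint. Its essential image consists of the continuous functors that satisfy ultrapower descent. For a coherent geometric morphism $f\colon\Y\to\X$ of bounded coherent $\infty$-topoi, the pullback $f^*\colon\X\pyk\to\Y\pyk$ corresponds to precomposition with $\IPt(f)$.
\end{theorem}

The last assertion says that no sheafification is needed to compute pullbacks. It has the following consequence.

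\begin{corollary}\label{cor:adjoint}
For every $f$ as above, $f^*\colon\X\pyk\to\Y\pyk$ has a left adjoint $f_\sharp$. If $p$ is the morphism from $\X$ to the $\infty$-topos of spaces, then the relative shape $p_\sharp(1)\in\Pyk(\Sp)$ of $\X\pyk$ is the classifying space $K\mapsto|\IPt(\X)(K)|$.
\end{corollary}

For schemes the first statement is \cite[Corollary 4.18]{Wolf}. For spectral $\X$ the second follows from \eqref{eq:wolf} and \cite[Theorem 0.3]{Haine}. Damaj, Haine and Zhang have announced that, for the classifying topos of a complete first-order theory, the fundamental group of the classifying space above is the Lascar group (see the introduction of \cite{Haine}). Granting this, Corollary~\ref{cor:adjoint} makes the Lascar group the fundamental group of a pyknotification.

One would like to dispose of the descent condition, as in \eqref{eq:wolf}, by a better choice of pyknotic $\infty$-category. We determine when this is possible.

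\begin{theorem}\label{thm:presheaf}
For a bounded coherent $\infty$-topos $\X$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The restriction functor $\X\pyk\to\Fun\cts(\IPt\coh(\X),\IPyk(\Sp))$ is an equivalence.
\item There are a small pyknotic $\infty$-category $\Pi$ and an equivalence of $\infty$-categories $\X\pyk\simeq\Fun\cts(\Pi,\IPyk(\Sp))$.
\item Every point of $\X$ is coherent.
\end{enumerate}
\end{theorem}

Condition (iii) is strictly weaker than spectrality (Example~\ref{ex:monoid}). From \eqref{eq:wolf}, Wolf deduced that the pyknotification of a spectral $\infty$-topos is locally weakly contractible \cite[Theorem 5.7]{Wolf}. This property holds for a still larger class, which has a combinatorial description.

A \emph{graph} in $\X_0$ consists of a morphism $V\to A$ and a subobject $E\subseteq V\times_AV$. A point $x$ of $\X$ and a point $a\in x(A)$ determine a binary relation on the set of components of the fiber of $x(V)$ over $a$. We call this relation a \emph{stalk} of the graph. A \emph{chain} of length $n$ in a relation is a sequence $v_1,\dots,v_n$ such that $v_i$ is related to $v_j$ for all $i<j$. A \emph{loop} is an element related to itself. We say that $\X$ satisfies the \emph{chain condition} if, for every graph in $\X_0$, each stalk with chains of all finite lengths has a loop.

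\begin{theorem}\label{thm:contractible}
For a bounded coherent $\infty$-topos $\X$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The $\infty$-topos $\X\pyk$ is locally weakly contractible.
\item Effective epimorphisms in $\X\pyk$ are stable under small products.
\item $\X$ satisfies the chain condition.
\end{enumerate}
\end{theorem}

The classifying topos of abelian groups satisfies these conditions, but not those of Theorem~\ref{thm:presheaf}. The big Zariski, \'etale and fppf topoi satisfy neither (Examples~\ref{ex:modules} and~\ref{ex:big}).

Two recent papers extend Wolf's theorem. Van Dobben de Bruyn \cite{vDdB} treats arbitrary schemes, general coefficients and smaller cutoff cardinals. His method is to identify families of points with a basis of the pro-\'etale site (see also \cite{Mair}), and we use it too. Mair and Ye \cite[Theorem 7.4]{MY} work with any bounded positively coherent $\infty$-category. They identify the continuous functors from its points to pre-condensed objects with the sheaves on acyclic pro-objects for the \emph{extensive} topology, whose coverings are just the finite decompositions. Theorem~\ref{thm:main} concerns the effective epimorphism topology instead, and its content is the description of hyperdescent for that topology by ultrapowers. By Theorem~\ref{thm:presheaf}, this is a nontrivial condition as soon as $\X$ has a non-coherent point. The dictionary between pro-objects and families of points is due to Lurie \cite[\S 6]{Ultra}, and to Mair and Ye for $\infty$-categories. Kerz \cite{Kerz} obtained enough weakly contractible objects for general coherent $1$-sites by using a coarser topology on pro-objects.

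We also borrow from model theory. Lemma~\ref{lem:frayne} is a form of the embedding lemma for ultrapowers of Frayne, Morel and Scott \cite{FMS}, and iterating ultrapowers is a classical way to produce saturated models. The chain condition and the use of the Erd\H{o}s--Rado theorem in Section~\ref{sec:contractible} are adapted from Taylor's work on atomic compact structures \cite{Taylor69,Taylor71,Taylor72}.

\subsection*{Technical Outline}

In Section~\ref{sec:points} we realize the pairs $(K,M)$ as a basis $\W$ of $\Pro(\X_0)$ and show that every cover of a point is refined by an ultrapower. Section~\ref{sec:descent} contains the two main steps. First, the Godement-type resolution $R_u^{\bullet+1}W\to W$ is a colimit diagram in $\X\pyk$. We do not show that it is a hypercover; we contract it locally, using the functoriality of $R_u$. Second, there is a transfinite tower of ultrafilters $u_\lambda$ such that the functors $F\mapsto\colim_\lambda F(R_{u_\lambda}W)$ do not distinguish a continuous functor from its hypersheafification. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof} by exchanging this colimit with the limit in the descent condition. The last two sections prove Theorems~\ref{thm:presheaf} and~\ref{thm:contractible} by studying the projective objects of $\Pro(\X_0)$.

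\subsection*{Set theoretic conventions}

As in \cite{BH,Wolf}, the words \emph{tiny} and \emph{small} refer to two fixed strongly inaccessible cardinals $\delta_0<\delta_1$. We write $\Sp_0\subseteq\Sp$ for the $\infty$-categories of tiny and small spaces, $\Proj$ for the category of tiny extremally disconnected profinite sets, and $\Pyk(\Sp)=\Fun^\times(\Proj\op,\Sp)$. Here $\Fun^\times$ denotes the functors that preserve finite products. Throughout, $\X$ is a bounded coherent $\delta_0$-$\infty$-topos, and $\Sh(K)$ consists of sheaves of tiny spaces. Pro-objects are indexed by tiny directed sets, and ultrafilters live on tiny sets. Thus $\X_0$ is tiny, while $\Pro(\X_0)$ and $\IPt(\X)$ are small. Presheaves on $\Pro(\X_0)$ take values in $\Sp$.

\section{Pro-objects and Points}\label{sec:points}

\begin{recollection}\label{rec:pro}
The $\infty$-category $\Pro(\X_0)$ is opposite to that of left exact functors $\X_0\to\Sp_0$, so it has tiny limits and colimits. We denote its possibly infinite coproducts by $\bigvee$ and call its effective epimorphisms \emph{covers}. The following facts are contained in \cite[Lemma 2.5, Proposition 2.7, Lemma 2.8]{Wolf} and their proofs.
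\begin{enumerate}[(a)]
\item Covers and monomorphisms form a factorization system. Covers are stable under pullback and under tiny cofiltered limits of arrows.
\item Every cover is a cofiltered limit of effective epimorphisms of $\X_0$, and every monomorphism is a cofiltered limit of monomorphisms of $\X_0$.
\item Finite coproducts are computed levelwise. They are disjoint and universal.
\end{enumerate}
If $Y\to X$ is the limit of arrows $B_i\to A_i$, then $Y\simeq\lim_i X\times_{A_i}B_i$. Applying this to a cover, and to the image of an arbitrary morphism, gives:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item Every cover of $X$ is the limit of an inverse system of covers $Y_i\to X$, each pulled back from an effective epimorphism of $\X_0$.
\item A morphism $Y\to X$ is a cover if and only if, for every subobject $B\subseteq A$ in $\X_0$ and every $a\colon X\to A$ whose restriction to $Y$ factors through $B$, the map $a$ factors through $B$.
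\end{enumerate}

A family of morphisms to $X$ is covering in the effective epimorphism topology if the coproduct of a finite subfamily is a cover. This topology is subcanonical, and sheaves take finite coproducts to products \cite[\S A.3.3]{SAG}. Representable sheaves are limits of truncated sheaves, hence hypercomplete. We may therefore regard $\Pro(\X_0)$ as a full subcategory of $\X\pyk$, closed under tiny limits and finite coproducts. It consists of coherent objects \cite[Propositions A.3.1.3 and A.2.2.2]{SAG}. By (e), a morphism of pro-objects is a cover exactly when it is an effective epimorphism in $\X\pyk$.
\end{recollection}

\begin{recollection}\label{rec:basis}
By a \emph{basis} we mean a full subcategory $\B\subseteq\Pro(\X_0)$, closed under finite coproducts and summands, such that every pro-object has a cover by an object of $\B$. A sieve in $\B$ is declared covering if it contains a finite covering family. By \cite[Theorem A.6 and Corollary A.7]{Aoki}, restriction is an equivalence
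\[
\X\pyk\simeq\Sh\hyp(\B),
\]
whose inverse is right Kan extension. Passing to left adjoints, we see that restriction of presheaves to $\B$ commutes with hypersheafification.

A morphism of presheaves on a site is a \emph{local equivalence} if hypersheafification inverts it. Equivalently, the morphism and all its iterated diagonals are locally surjective on components \cite[\S\S 6.5.1--6.5.2]{HTT}.
\end{recollection}

\begin{recollection}\label{rec:fam}
Let $\Pi\colon\Proj\op\to\operatorname{Cat}_\infty$ be a small pyknotic $\infty$-category. We write $\Fam(\Pi)$ for the opposite of its cocartesian unstraightening. The objects are pairs $(K,a)$ with $a\in\Pi(K)$. A morphism $(K',a')\to(K,a)$ consists of a map $f\colon K'\to K$ and a morphism $f^*a\to a'$. Since $\Pi$ preserves finite products, $\Fam(\Pi)$ has finite coproducts, given by disjoint union.

As shown in the proofs of \cite[Proposition 3.19 and Theorem 3.11]{Wolf}, the end $\Fun\cts(\Pi,\IPyk(\Sp))$ is the $\infty$-category of presheaves $F$ on $\Fam(\Pi)$ such that, for each $(K,a)$, the functor $T\mapsto F(T,a|_T)$ on $(\Proj_{/K})\op$ preserves finite products. In other words there is an equivalence, natural in $\Pi$,
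\[
\Fun\cts(\Pi,\IPyk(\Sp))\simeq\Fun^\times(\Fam(\Pi)\op,\Sp).
\]
\end{recollection}

\begin{construction}\label{con:P}
Restriction to $\X_0$ identifies $\IPt(\X)(K)$ with the $\infty$-category of functors $\X_0\to\Sh(K)$ that preserve finite limits, finite coproducts and effective epimorphisms \cite[\S\S A.6--A.7]{SAG}. Taking global sections defines a functor
\[
P\colon\Fam(\IPt(\X))\longrightarrow\Pro(\X_0),\qquad \map(P(K,M),A)=\Gamma(K,M(A)).
\]
It preserves finite coproducts. The set $\map(P(K,M),1\amalg1)$ is the Boolean algebra of clopen subsets $U\subseteq K$, so the summands of $P(K,M)$ are the objects $P(U,M|_U)$. For a point $x$ of $\X$ we write $P_x=P(*,x)$.
\end{construction}

The next statement is part of \cite[Theorem 5.20]{MY}, which extends \cite[Theorem 6.3.14]{Ultra}. We include the short proof.

\begin{proposition}
The functor $P$ is fully faithful.
\end{proposition}

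\begin{proof}
A morphism $g\colon P(K',M')\to P(K,M)$ induces a homomorphism between the Boolean algebras of summands, hence a map $K'\to K$. So we may compare mapping spaces over a fixed $f\colon K'\to K$. In $\Fam(\IPt(\X))$ the fiber over $f$ is $\map(M,f_*M')$. This is the space of natural transformations
\[
P(f^{-1}U,M'|_{f^{-1}U})\longrightarrow P(U,M|_U)
\]
of functors of the clopen subset $U\subseteq K$. Each $P(U,M|_U)\to P(K,M)$ is a monomorphism. Hence evaluation at $U=K$ identifies this space with the union of the components of those $g$ that carry the summand $f^{-1}U$ into the summand $U$ for every $U$. Applying this also to complements, we see that these are exactly the $g$ that induce $f$.
\end{proof}

From now on we identify $\Fam(\IPt(\X))$ with its essential image $\W\subseteq\Pro(\X_0)$.

\begin{recollection}\label{rec:los}
Let $u$ be an ultrafilter on a set $S$. The ultraproduct of a family of spaces $(E_s)_{s\in S}$ is $\colim_{S'\in u}\prod_{s\in S'}E_s$. Its homotopy sets are the ultraproducts of those of the $E_s$. For a constant family we obtain the ultrapower $E^u$, which comes with a diagonal map $E\to E^u$. The ultraproduct is the stalk at $u$ of the pushforward along $j\colon S\to\beta S$. By \L o\'s's theorem, $j_*$ preserves finite limits, finite coproducts and effective epimorphisms; see \cite[Proposition E.3.3.8]{SAG} and \cite[\S 1.2]{Haine}.

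A family of points $(x_s)_{s\in S}$ of $\X$ therefore defines an object $A\mapsto j_*(x_s(A))_s$ of $\IPt(\X)(\beta S)$. We denote its stalk at $u$ by $x_u$. Comparing corepresented functors gives
\[
P(\beta S,j_*(x_s)_s)\simeq\bigvee_{s\in S}P_{x_s},\qquad P_{x_u}\simeq\lim_{S'\in u}\ \bigvee_{s\in S'}P_{x_s}.
\]
We also use Deligne's completeness theorem \cite[Theorem A.4.0.5]{SAG} in the following form: if $B\subseteq A$ is a proper subobject in $\X_0$, then $x(B)\neq x(A)$ for some point $x$.
\end{recollection}

\begin{lemma}\label{lem:lift}
Let $(Y_i)_{i\in I}$ be an inverse system in $\Pro(\X_0)$ and $g\colon S\to I$ a map of sets. Let $u$ be an ultrafilter on $S$ containing $S_i=\{s: g(s)\geq i\}$ for every $i$. Given points $x_s$ and morphisms $\sigma_s\colon P_{x_s}\to Y_{g(s)}$, there is a morphism $P_{x_u}\to\lim_iY_i$ whose $i$-th component is the composite
\[
P_{x_u}\longrightarrow\bigvee_{s\in S_i}P_{x_s}\longrightarrow Y_i
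\]
induced by the $\sigma_s$.
\end{lemma}

\begin{proof}
The inverse system $i\mapsto\bigvee_{s\in S_i}P_{x_s}$ is the left Kan extension of $(P_{x_s})_s$ along $g\colon S\to I\op$. The $\sigma_s$ therefore define a morphism from this system to $(Y_i)_i$. Since all $S_i$ lie in $u$, the object $P_{x_u}$ maps to its limit.
\end{proof}

\begin{proposition}\label{prop:basis}
Every $X\in\Pro(\X_0)$ has a cover of the form $\bigvee_{s\in S}P_{x_s}\to X$ with $S$ tiny. In particular, $\W$ is a basis.
\end{proposition}

\begin{proof}
Consider the pairs consisting of a subobject $B\subseteq A$ in $\X_0$ and a map $a\colon X\to A$ that does not factor through $B$. Up to equivalence they form a tiny set. By Recollection~\ref{rec:pro}(e), it suffices to find for each pair a morphism $P_x\to X$ whose composite with $a$ does not factor through $B$.

Write $X=\lim_{i\in I}X_i$ for an inverse system in $(\X_0)_{/A}$. No $X_i\to A$ factors through $B$. By Deligne's theorem there are points $x_i$ and elements $\sigma_i\in x_i(X_i)$ whose images in $x_i(A)$ lie outside $x_i(B)$. Apply Lemma~\ref{lem:lift} with $g=\id_I$ and any ultrafilter $u$ containing the sets $S_i$. The resulting map $P_{x_u}\to X\to A$ is the ultraproduct of these images, so it lies outside $x_u(B)$.
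\end{proof}

For each tiny ordinal $\lambda$, let $T_\lambda$ be the set of finite subsets of $\lambda$. We fix an ultrafilter $w_\lambda$ on $T_\lambda$ that contains $\{t:\alpha\in t\}$ for every $\alpha<\lambda$.

\begin{lemma}\label{lem:frayne}
For every cover $Y\to X$ there is a tiny ordinal $\lambda_0$ with the following property. For every tiny $\lambda\geq\lambda_0$, every point $x$ and every morphism $P_x\to X$, the composite $P_{x^{w_\lambda}}\to P_x\to X$ lifts to $Y$.
\end{lemma}

\begin{proof}
Write $Y=\lim_{i\in I}Y_i$ as in Recollection~\ref{rec:pro}(d), and identify the underlying set of $I$ with a subset of some $\lambda_0$. For $t\in T_\lambda$, let $g(t)$ be an upper bound of $t\cap I$ in the directed set $I$. Then $\{t:g(t)\geq i\}\in w_\lambda$ for all $i$. Since $x$ preserves effective epimorphisms, $P_x\to X$ has a lift $\sigma_t\colon P_x\to Y_{g(t)}$ for every $t$. Now apply Lemma~\ref{lem:lift} to the constant family $x_t=x$.
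\end{proof}

\section{Ultrapower Descent}\label{sec:descent}

We write $\Delta_s$ for the category of the ordered sets $[n]$, $n\geq0$, and injective monotone maps. We write $\Delta_{s,+}$ for its augmented version.

\begin{construction}\label{con:resolution}
Let $\B$ be a quasi-category and $\varepsilon\colon R\to\id$ an edge of the simplicial monoid $\Fun(\B,\B)$. The nerve of $\Delta_{s,+}\op$, under concatenation, is the free simplicial monoid on $\Delta^1$ pointed at its final vertex: the $k$-simplices of both are words in $k+1$ letters. Hence $\varepsilon$ extends to an augmented semisimplicial object
\[
R^{\bullet+1}\longrightarrow\id
\]
of $\Fun(\B,\B)$, with faces $d_i=R^i\varepsilon R^{n-i}\colon R^{n+1}\to R^n$. The same argument applies to the simplicial monoid of diagrams of any fixed shape in $\Fun(\B,\B)$. So the construction is functorial in $(R,\varepsilon)$.
\end{construction}

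\begin{proposition}\label{prop:resolution}
Let $\B$ be a small $\infty$-site and let $\varepsilon\colon R\to\id$ be such that each $\varepsilon_Z\colon RZ\to Z$ generates a covering sieve. Then for every hypersheaf $F$ and every $W\in\B$ the map
\[
F(W)\longrightarrow\lim_{[n]\in\Delta_s}F(R^{n+1}W)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Define an augmented semisimplicial presheaf by $Y_n(Z)=\map(Z,R^{n+1}W)$ for $n\geq-1$, and let $H$ be its colimit over $\Delta_s\op$. We must show that $H\to Y_{-1}$ is a local equivalence. This can be checked on the site $\B_{/W}$. Since $\B_{/W}\to\B$ is a right fibration, $R$ and $\varepsilon$ lift to $\B_{/W}$. We may thus assume that $W$ is terminal, so that $Y_{-1}=*$.

We claim that $\varepsilon_Z^*\colon H(Z)\to H(RZ)$ factors through a point for every $Z$. Let $c\colon\Delta_{s,+}\to\Delta_s$ be the functor $[n]\mapsto[0]\star[n]$. Precomposing $R^{\bullet+1}W$ with $c$ gives $R(R^{\bullet+1}W)$. Applying $R$ to morphisms therefore defines a map of augmented semisimplicial spaces
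\[
\rho\colon Y_\bullet(Z)\longrightarrow Y_{c(\bullet)}(RZ).
\]
By naturality of $\varepsilon$, its composite with $d_0\colon Y_{c(\bullet)}(RZ)\to Y_\bullet(RZ)$ is $\varepsilon_Z^*$.

The natural inclusions $[n]\to c[n]\leftarrow[0]$ induce two maps
\[
\colim_{\Delta_s\op}Y_{c(\bullet)}(RZ)\longrightarrow H(RZ).
\]
Both are homotopic to the canonical map of colimits associated with $c$. The first is induced by $d_0$. The second factors through the augmentation to $Y_{c[-1]}(RZ)=Y_0(RZ)$. As $\rho$ respects the augmentations, $\varepsilon_Z^*$ is homotopic to the composite
\[
H(Z)\longrightarrow Y_{-1}(Z)=*\xrightarrow{\ \rho\ }Y_0(RZ)\longrightarrow H(RZ).
\]
This proves the claim. It follows that $H\to *$ and all its iterated diagonals $H\to H^{S^n}$ are locally surjective.
\end{proof}

\begin{construction}\label{con:R}
Let $u$ be an ultrafilter. We define the endofunctor $R_u$ of $\W$ from the introduction. Taking stalks and then ultrapowers gives functors
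\[
\Sh(K)\longrightarrow\Fun(K^\delta,\Sp_0)\xrightarrow{(-)^u}\Fun(K^\delta,\Sp_0)
\]
that are natural in $K\in\Proj\op$. They induce functors between the cocartesian unstraightenings, which preserve the object $(*,*)$. In each unstraightening this object corepresents global sections. We obtain a functor $(K,\mathcal F)\mapsto\prod_{k\in K}\mathcal F_k^u$ and a natural transformation
\[
\Gamma(K,\mathcal F)\longrightarrow\prod_{k\in K}\mathcal F_k\longrightarrow\prod_{k\in K}\mathcal F_k^u .
\]
Substituting $\mathcal F=M(A)$ yields a functor $R_u\colon\W\to\Pro(\X_0)$ and a natural map
\[
\varepsilon\colon R_u(K,M)=\bigvee_{k\in K}P_{M_k^u}\longrightarrow P(K,M).
\]
By Recollection~\ref{rec:los}, $R_u$ takes values in $\W$. If a map of sets pushes $u'$ forward to $u$, it induces a transformation $(-)^u\to(-)^{u'}$ under the identity. Hence it induces, functorially, a transformation $R_{u'}\to R_u$ over the identity.
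\end{construction}

\begin{lemma}\label{lem:Rcover}
The map $\varepsilon\colon R_uW\to W$ is a cover for every $W\in\W$.
\end{lemma}

\begin{proof}
Let $W=(K,M)$, let $B\subseteq A$ be a subobject in $\X_0$, and let $a\in\Gamma(K,M(A))$. Suppose that the image of $a$ in $M_k(A)^u$ lies in $M_k(B)^u$ for every $k$. Then each germ $a_k$ lies in $M_k(B)$, so $a$ is a section of $M(B)$. We conclude by Recollection~\ref{rec:pro}(e).
\end{proof}

\begin{definition}
A presheaf $F$ on $\W$ satisfies \emph{ultrapower descent} if the map $F(W)\to\lim_{[n]\in\Delta_s}F(R_u^{n+1}W)$ is an equivalence for all $W\in\W$ and all ultrafilters $u$.
\end{definition}

\begin{construction}\label{con:tower}
For $\lambda<\delta_0$ put $S_\lambda=\prod_{\alpha<\lambda}T_\alpha$. This is a tiny set. We choose ultrafilters $u_\lambda$ on $S_\lambda$, compatible with the projections, by recursion. The set $S_0$ is a point. At a limit ordinal, $u_\lambda$ is any ultrafilter containing the preimages of all members of the $u_\alpha$ for $\alpha<\lambda$. At a successor, a subset $D\subseteq S_\lambda\times T_\lambda$ belongs to $u_{\lambda+1}$ if
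\[
\big\{t\in T_\lambda:\{s:(s,t)\in D\}\in u_\lambda\big\}\in w_\lambda .
\]
Restriction to the slices of such sets $D$ gives a natural map
\begin{equation}\label{eq:fubini}
E^{u_{\lambda+1}}\longrightarrow(E^{u_\lambda})^{w_\lambda}
\end{equation}
of spaces under $E^{u_\lambda}$. It is bijective when $E$ is a set. Looking at homotopy sets, we see that it is an equivalence for every space $E$. We abbreviate $R_\lambda=R_{u_\lambda}$. These endofunctors form an inverse system over the identity, indexed by $\delta_0$.
\end{construction}

\begin{proposition}\label{prop:tower}
Let $F\to G$ be a local equivalence between presheaves on $\W$ that preserve finite products. Then for all $W\in\W$ and $n\geq0$ the map
\[
\colim_{\lambda<\delta_0}F(R_\lambda^{n+1}W)\longrightarrow\colim_{\lambda<\delta_0}G(R_\lambda^{n+1}W)
\]
is an equivalence.
\end{proposition}

\begin{proof}
The diagonal is cofinal in $\delta_0\times\delta_0$, so
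\[
\colim_\lambda F(R_\lambda^{n+1}W)\simeq\colim_\mu\,\colim_\lambda F\big(R_\lambda(R_\mu^nW)\big),
\]
and likewise for $G$. We may therefore assume that $n=0$.

The functor $\Phi(F)=\colim_\lambda F(R_\lambda W)$ is left exact. The iterated diagonals of $F\to G$ are locally surjective maps between presheaves that preserve finite products. It thus suffices to show that $\Phi$ takes every such locally surjective map $F\to G$ to a surjection on components.

Let $W=(K,M)$ and $\gamma\in G(R_\lambda W)$. Then $\gamma$ lifts to $F$ on the members of a finite covering family. Since $F$ and $G$ preserve finite products, it lifts on a single cover $Y\to R_\lambda W$ with $Y\in\W$. Choose a tiny $\mu\geq\lambda$ that is at least the ordinal attached to this cover by Lemma~\ref{lem:frayne}. For $k\in K$ put $x=M_k^{u_\mu}$. By \eqref{eq:fubini}, the $k$-th component of
\[
R_{\mu+1}W=\bigvee_{k\in K}P_{M_k^{u_{\mu+1}}}\longrightarrow R_\lambda W
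\]
has the form $P_{x^{w_\mu}}\to P_x\to R_\lambda W$, so it lifts to $Y$. Hence $R_{\mu+1}W\to R_\lambda W$ lifts to $Y$, and the image of $\gamma$ in $G(R_{\mu+1}W)$ comes from $F(R_{\mu+1}W)$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:criterion}
A presheaf $F$ on $\W$ is a hypersheaf if and only if it preserves finite products and satisfies ultrapower descent.
\end{proposition}

\begin{proof}
A hypersheaf preserves finite products. It satisfies ultrapower descent by Proposition~\ref{prop:resolution} and Lemma~\ref{lem:Rcover}.

Conversely, suppose that $F$ has both properties, and let $F\to G$ be its hypersheafification. By the first part, $G$ has both properties as well. The category $\Delta_s$ is countable and $\delta_0$ is regular and uncountable. So limits over $\Delta_s$ commute with colimits over $\delta_0$ in $\Sp$ \cite[Proposition 5.3.3.3]{HTT}. For $W\in\W$ this gives
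\[
F(W)\simeq\colim_{\lambda<\delta_0}\ \lim_{[n]\in\Delta_s}F(R_\lambda^{n+1}W)\simeq\lim_{[n]\in\Delta_s}\ \colim_{\lambda<\delta_0}F(R_\lambda^{n+1}W),
\]
and the same formula holds for $G$, compatibly with $F\to G$. By Proposition~\ref{prop:tower}, the map $F(W)\to G(W)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:basis} and Recollections~\ref{rec:basis} and~\ref{rec:fam}, restriction to $\W$ is a fully faithful functor
\[
\X\pyk\simeq\Sh\hyp(\W)\subseteq\Fun^\times(\W\op,\Sp)\simeq\Fun\cts(\IPt(\X),\IPyk(\Sp)).
\]
Hypersheafification provides a left exact left adjoint, and Proposition~\ref{prop:criterion} identifies the essential image.

Now let $f\colon\Y\to\X$ be coherent, so that $f^*$ restricts to a morphism of $\infty$-pretopoi $\X_0\to\Y_0$. The functor $\Pro(f^*)$ preserves finite limits, finite coproducts and covers. The pullback $f^*\colon\X\pyk\to\Y\pyk$ is left Kan extension along it, followed by hypersheafification. Moreover, $\Pro(f^*)$ has a left adjoint $\varphi$, given by $\map(\varphi Z,A)=\map(Z,f^*A)$ for $A\in\X_0$. So the left Kan extension of $F\in\X\pyk$ is $F\circ\varphi$.

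We have $\varphi P(K,M)=P(K,M\circ f^*)$. Hence $\varphi$ restricts to the functor $\W_\Y\to\W_\X$ induced by $\IPt(f)$. This restriction preserves finite coproducts. It also commutes with $(R_u,\varepsilon)$, because $\varphi$ acts on $M\colon\Y_0\to\Sh(K)$ by precomposition, while Construction~\ref{con:R} acts by postcomposition. Thus $(F\circ\varphi)|_{\W_\Y}$ preserves finite products and satisfies ultrapower descent. By Proposition~\ref{prop:criterion} it is already a hypersheaf. Since restriction to a basis commutes with hypersheafification, it agrees with $(f^*F)|_{\W_\Y}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adjoint}]
Limits of hypersheaves are computed objectwise. By Theorem~\ref{thm:main}, $f^*$ therefore preserves small limits. It also preserves colimits, so it has a left adjoint by \cite[Corollary 5.5.2.9]{HTT}.

The pyknotification of the $\infty$-topos of spaces is $\Pyk(\Sp)$ \cite[Example 2.12]{Wolf}, and Theorem~\ref{thm:main} gives $(p^*T)(K,M)=T(K)$ for $T\in\Pyk(\Sp)$. The left Kan extension of the terminal functor along the cocartesian fibration $\W\op\to\Proj\op$ is computed fiberwise, so it is $K\mapsto|\IPt(\X)(K)|$. This functor preserves finite products, and by adjunction it corepresents $T\mapsto\map(1,p^*T)$.
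\end{proof}

\section{The Proof of Theorem~\ref{thm:presheaf}}

We call $Q\in\Pro(\X_0)$ \emph{projective} if every cover of $Q$ has a section. Equivalently, maps out of $Q$ lift along covers. Projective objects are stable under retracts, summands and tiny coproducts.

\begin{lemma}\label{lem:projbasis}
If $\B$ is a basis consisting of projective objects, then restriction is an equivalence $\X\pyk\simeq\Fun^\times(\B\op,\Sp)$.
\end{lemma}

\begin{proof}
Let $\{Y_i\to Q\}$ be a finite covering family in $\B$. Pulling the $Y_i$ back along a section of $\coprod_iY_i\to Q$ gives a decomposition of $Q$ that refines the family. Hence the topology on $\B$ is generated by finite decompositions, and the sheaves are the presheaves that preserve finite products. These are stable under objectwise truncation. So every sheaf is a limit of truncated sheaves and is hypercomplete. Now apply Recollection~\ref{rec:basis}.
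\end{proof}

If $E$ is $\pi$-finite, then $E\to E^u$ is an equivalence for every $u$. Looking at stalks, we find that $j\colon S\to\beta S$ pushes the constant family with value $E$ forward to the constant sheaf with value $E$. Decomposing $S$ into finitely many pieces gives the following.

\begin{lemma}\label{lem:finite}
A sheaf on $\beta S$ is locally constant with $\pi$-finite stalks if and only if it has the form $j_*(E_s)_{s\in S}$, where the $E_s$ are $\pi$-finite and fall into finitely many homotopy types. \qed
\end{lemma}

\begin{lemma}\label{lem:cohproj}
If $M\in\IPt\coh(\X)(K)$, then $P(K,M)$ is projective.
\end{lemma}

\begin{proof}
A coherent point $x$ agrees with all its ultrapowers, so $P_x$ is projective by Lemma~\ref{lem:frayne}. In general, the surjection $r\colon\beta K^\delta\to K$ has a section. Hence $P(K,M)$ is a retract of $P(\beta K^\delta,r^*M)$, which is $\bigvee_{k\in K}P_{M_k}$ by Lemma~\ref{lem:finite}.
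\end{proof}

\begin{proposition}\label{prop:sufficient}
If every point of $\X$ is coherent, then restriction is an equivalence $\X\pyk\simeq\Fun\cts(\IPt\coh(\X),\IPyk(\Sp))$.
\end{proposition}

\begin{proof}
Let $A\in\X_0$ be $d$-truncated. The cardinalities of $\pi_0x(A)$ and of $\pi_n(x(A),a)$ for $1\leq n\leq d$ are bounded independently of $x$ and $a$, since otherwise some ultraproduct of points would not be coherent. There are only finitely many $d$-truncated homotopy types subject to such a bound. This follows by induction along the Postnikov tower, because the cohomology groups of a $\pi$-finite space with finite local coefficients are finite.

By Lemma~\ref{lem:finite}, $j_*(x_s)_s$ is therefore coherent for every family of points $(x_s)_s$. Proposition~\ref{prop:basis} shows that $\Fam(\IPt\coh(\X))$ is a basis. We conclude by Lemmas~\ref{lem:cohproj} and~\ref{lem:projbasis} and Recollection~\ref{rec:fam}.
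\end{proof}

For a morphism $B\to A$ in $\X_0$, write $B^n_A$ for its $n$-fold fiber power. We say that $B\to A$ is \emph{$N$-bounded} if the partial diagonals $B_A^N\to B_A^{N+1}$, one for each pair of coordinates, form a covering family. Points preserve finite limits and finite covering families in $\X_0$. So in this case all fibers of $x(B)\to x(A)$ have at most $N$ components, for every point $x$.

\begin{proposition}\label{prop:necessary}
Suppose that $\X\pyk\simeq\Fun\cts(\Pi,\IPyk(\Sp))$ for some small pyknotic $\infty$-category $\Pi$. Then every point of $\X$ is coherent.
\end{proposition}

\begin{proof}
Identify $\X\pyk$ with $\Fun^\times(\Fam(\Pi)\op,\Sp)$, and let $Q(K,a)$ be the presheaf represented by $(K,a)$. Limits and sifted colimits are computed objectwise. So $Q(K,a)$ is compact, and every effective epimorphism onto it splits. It receives an effective epimorphism from a small coproduct of pro-objects, so it is a retract of a finite such coproduct. Thus $Q(K,a)$ is a projective object of $\Pro(\X_0)$. These objects generate $\X\pyk$ and are stable under finite coproducts \cite[Proposition 5.5.8.10]{HTT}. Since pro-objects are quasi-compact, each pro-object has a cover by a single $Q(K,a)$.

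We will show that every morphism $B\to A$ in $\X_0$ that has a section is $N$-bounded for some $N$. Applied to $A\amalg1\to1$ and to the evaluation maps $A^{S^n}\to A$, this shows that every $x(A)$ is $\pi$-finite.

Choose a cover $Q(K,a)\to\lim_nB_A^n$. For $T\in\Proj_{/K}$ put $Q_T=Q(T,a|_T)$ and regard it as an object over $A$. The functor $T\mapsto Q_T$ preserves finite coproducts, and
\[
Q_T(L,a')\simeq Q_K(L,a')\times_{\Hom(L,K)}\Hom(L,T)
\]
for $(L,a')\in\Fam(\Pi)$. Consequently, if $T=\lim_iT_i$ is a cofiltered limit of profinite sets with $T$ and all $T_i$ in $\Proj_{/K}$, then $Q_T\simeq\lim_iQ_{T_i}$. The presheaf of sets
\[
b(T)=\pi_0\map_A(Q_T,B)
\]
thus takes finite coproducts to products and such limits to colimits.

\emph{Step 1: for every map $\beta\N\to K$, the map $b(\beta\N)\to\prod_{n\in\N}b(\{n\})$ is surjective.}
Let $s_n\colon Q_{\{n\}}\to B$ be morphisms over $A$. Put $U_n=\beta\N\setminus\{0,\dots,n-1\}$ and
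\[
Y_n=Q_{\{0\}}\amalg\dots\amalg Q_{\{n-1\}}\amalg\big(Q_{U_n}\times_AB\big).
\]
Define $Y_{n+1}\to Y_n$ over $Q_{\beta\N}$ to be the graph of $s_n$ over the summand $Q_{\{n\}}$, and the identity over its complement. Each $Y_n\to Q_{\beta\N}$ has a section, so $\lim_nY_n\to Q_{\beta\N}$ is a cover. It has a section by projectivity. The composite $Q_{\beta\N}\to\lim_nY_n\to Y_0\to B$ restricts to $s_n$ on $Q_{\{n\}}$ for every $n$.

\emph{Step 2: $b(\{k\})$ is finite for every $k\in K$.}
Take $\beta\N\to K$ constant with value $k$. Then $\beta\N$ is the limit over $K$ of its finite quotients. So the image of $b(\beta\N)$ in $b(\{k\})^\N$ consists of sequences with finitely many values. By Step 1, all sequences are of this kind.

\emph{Step 3: there is $N\geq1$ with $|b(\{k\})|\leq N$ for all $k\in K$.}
Otherwise choose $k_n$ with $|b(\{k_n\})|>n$ and extend $n\mapsto k_n$ to a map $\beta\N\to K$. Let $u\in\beta\N$ be non-principal. By Step 2, the set $b(\{u\})=\colim_{U\ni u}b(U)$ has some finite cardinality $m$. By Step 1, there are $m+1$ elements of $b(\beta\N)$ whose restrictions to $\{n\}$ are pairwise distinct for every $n\geq m$. Two of them agree on a clopen neighborhood of $u$. This neighborhood contains some $n\geq m$, which is a contradiction.

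\emph{Step 4: $B\to A$ is $N$-bounded.}
The projection $\lim_nB_A^n\to B_A^{N+1}$ has a section, so $Q_K\to B_A^{N+1}$ is a cover. Its coordinates give $N+1$ elements of $b(K)$. For each $k\in K$, two of them agree in $b(\{k\})$ by Step 3, and hence on a clopen neighborhood of $k$. So $K$ is a finite disjoint union of clopen sets $U$ such that $Q_U\to B_A^{N+1}$ factors through a partial diagonal. Hence the partial diagonals form a covering family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presheaf}]
Clearly (i) implies (ii). Proposition~\ref{prop:necessary} shows that (ii) implies (iii), and Proposition~\ref{prop:sufficient} shows that (iii) implies (i).
\end{proof}

\begin{example}\label{ex:monoid}
Let $G$ be a finite monoid. Let $\X$ be the bounded coherent $\infty$-topos for which $\X_0$ is the $\infty$-pretopos of $\pi$-finite spaces with an action of $G$. Each morphism of $\X_0$ is $N$-bounded for some $N$, so all points of $\X$ are coherent. The forgetful functor is a point with endomorphism monoid $G$. So if $G$ is not a group, then \eqref{eq:wolf} holds although $\X$ is not spectral.
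\end{example}

\section{Local Contractibility}\label{sec:contractible}

We use the terminology of \cite[Definition 5.1]{Wolf}. An object $Q$ of an $\infty$-topos is \emph{weakly contractible} if $\map(Q,-)$ commutes with geometric realizations. The $\infty$-topos is \emph{locally weakly contractible} if each object is covered by a family of coherent weakly contractible objects.

Let $E\subseteq V\times_AV$ be a graph in $\X_0$. For a finite linearly ordered set $J$, let $\Ch_J(E)\subseteq V_A^J$ be the subobject on which $(v_i,v_j)$ lies in $E$ for all $i<j$. We write $\Ch_n(E)$ if $J=\{1,\dots,n\}$. Let $\Lp(E)\subseteq V$ be the preimage of $E$ under the diagonal.

\begin{proposition}\label{prop:products}
If effective epimorphisms in $\X\pyk$ are stable under small products, then $\X$ satisfies the chain condition.
\end{proposition}

\begin{proof}
Consider a graph $E\subseteq V\times_AV$ whose stalk at $a\colon P_x\to A$ has chains of all finite lengths. Then every projection $P_x\times_A\Ch_J(E)\to P_x$ has a section. For each tiny ordinal $\lambda$ we therefore get a cover
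\[
Y_\lambda=\lim_{J\subseteq\lambda\text{ finite}}P_x\times_A\Ch_J(E)\longrightarrow P_x .
\]
By assumption, $\prod_{\lambda<\delta_0}Y_\lambda\to\prod_{\lambda<\delta_0}P_x$ is an effective epimorphism. Lifting the diagonal locally, we find a single cover $Z\to P_x$ in $\Pro(\X_0)$ that factors through every $Y_\lambda$.

The set $\pi_0\map_A(Z,V)$ is tiny. If $\lambda$ has larger cardinality, two of the coordinates of $Z\to Y_\lambda$ are homotopic over $A$, and so $Z\to A$ lifts to $\Lp(E)$. By Recollection~\ref{rec:pro}(e), $a$ factors through the image of $\Lp(E)\to A$. Since $x$ preserves images, the stalk has a loop.
\end{proof}

For the converse we construct projective covers. We first make the chain condition uniform.

\begin{lemma}\label{lem:uniform}
Suppose that $\X$ satisfies the chain condition. Then for every graph $E\subseteq V\times_AV$ there is an $n$ such that the image of $\Ch_n(E)\to A$ is contained in the image of $\Lp(E)\to A$.
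\end{lemma}

\begin{proof}
Otherwise Deligne's theorem provides, for each $n$, a stalk with a chain of length $n$ and no loop. A non-principal ultraproduct of these is a stalk with chains of all finite lengths and no loop.
\end{proof}

\begin{definition}
A cover $Y\to X$ is \emph{existentially closed} if the following holds for all morphisms $B\to A$ in $\X_0$ and all $a\colon Y\to A$: if $Y\times_AB\to X$ is a cover, then $a$ lifts to $B$.
\end{definition}

The sets $\pi_0\map_A(Y,B)$, as $B\to A$ and $a\colon Y\to A$ vary, include all homotopy sets of the spaces $\map(Y,A)$. Indeed, $A\to1$ gives the set of components, and $A^{S^n}\to A$ gives $\pi_n(\map(Y,A),a)$.

\begin{lemma}\label{lem:ec}
Let $X\in\Pro(\X_0)$.
\begin{enumerate}[\upshape(i)]
\item Existentially closed covers of $X$ are stable under tiny cofiltered limits.
\item Every cover of $X$ is refined by an existentially closed cover.
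\item Let $Y'\to Y$ be a morphism between covers of $X$, where $Y$ is existentially closed. Then $\pi_0\map_A(Y,B)\to\pi_0\map_A(Y',B)$ is injective for all $B\to A$ in $\X_0$ and all $Y\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The limit $Y=\lim_iY_i$ covers $X$, and any $Y\to A$ factors through some $Y_i$. If $Y\times_AB$ covers $X$, then so does $Y_i\times_AB$. So the lift exists already on $Y_i$.

(ii) Let $Z\to X$ be a cover. Enumerate the pairs $(B\to A,\,Z\to A)$, up to equivalence, by a tiny ordinal. Define a tower of covers of $X$ starting with $Z^0=Z$. For the $\alpha$-th pair, put $Z^{\alpha+1}=Z^\alpha\times_AB$ if this covers $X$, and $Z^{\alpha+1}=Z^\alpha$ otherwise. Take limits at limit ordinals, and let $Z^+$ be the limit of the whole tower. If $Z^+\times_AB$ covers $X$ for the $\alpha$-th pair, then so does $Z^\alpha\times_AB$, and therefore $Z^+\to A$ lifts to $B$. The limit of $\dots\to Z^{++}\to Z^+\to Z$ is existentially closed, since every map from it to an object of $\X_0$ factors through a finite stage.

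(iii) Suppose that $b,b'\colon Y\to B$ become homotopic over $A$ on $Y'$. Then $Y'\to Y$ lifts to the pullback of the diagonal $B\to B\times_AB$ along $(b,b')$. So this pullback covers $X$. Hence $(b,b')$ lifts along the diagonal.
\end{proof}

We use the Erd\H{o}s--Rado theorem \cite{ER} in the following form. If $\kappa$ is infinite and the two-element subsets of $(2^\kappa)^+$ are colored with at most $\kappa$ colors, then there is an infinite subset all of whose two-element subsets have the same color.

\begin{lemma}\label{lem:bound}
Suppose that $\X$ satisfies the chain condition, and let $X\in\Pro(\X_0)$. Let $\kappa$ be an infinite tiny cardinal that bounds the number of equivalence classes of objects of $\X_0$, and the cardinalities of $\pi_0\map(C,D)$ and $\pi_0\map(X,D)$ for all $C,D\in\X_0$. Then
\[
|\pi_0\map_A(Y,B)|\leq2^\kappa
\]
for every existentially closed cover $Y\to X$, every $B\to A$ in $\X_0$ and every $a\colon Y\to A$.
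\end{lemma}

\begin{proof}
Suppose that the maps $b_\alpha\colon Y\to B$, for $\alpha<(2^\kappa)^+$, are pairwise non-homotopic over $A$. Fix $\alpha<\beta$, and let $Z=Y\times_{B\times_AB}B$ be the pullback of the diagonal along $(b_\alpha,b_\beta)$. Since $Y$ is existentially closed, $Z\to X$ is not a cover. By Recollection~\ref{rec:pro}(e), there are a subobject $D'\subseteq D$ in $\X_0$ and a map $d\colon X\to D$ such that $Z\to D$ factors through $D'$, while $d$ does not.

Write $Y=\lim_iY_i$ for an inverse system in $\X_0$ over $(B\times_AB)\times D$. Then $Z$ is the limit of the objects $Z_i=Y_i\times_{B\times_AB}B$, so $Z_i\to D$ factors through $D'$ for some $i$. Let $E$ be the image of this $Y_i$ in $(B\times_AB)\times D$. We regard $E$ as a graph on $B\times D\to A\times D$. Then $Z_i$ covers $\Lp(E)$. Altogether:
\begin{enumerate}[(1)]
\item $d$ does not factor through $D'$;
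\item $\Lp(E)\to D$ factors through $D'$;
\item $(b_\alpha,b_\beta,d|_Y)$ factors through $E$.
\end{enumerate}

Color $\{\alpha,\beta\}$ by such a quadruple $(D,D',d,E)$. Up to equivalence there are at most $\kappa$ colors, so some color has an infinite homogeneous set. For this color, (3) shows that $(a,d|_Y)\colon Y\to A\times D$ lifts to $\Ch_n(E)$ for every $n$. By Lemma~\ref{lem:uniform} and (2), the map $d|_Y$ factors through $D'$. Since $Y\to X$ is a cover, so does $d$. This contradicts (1).
\end{proof}

\begin{proposition}\label{prop:enough}
If $\X$ satisfies the chain condition, then every $X\in\Pro(\X_0)$ has a cover by a projective object.
\end{proposition}

\begin{proof}
Suppose that $X$ has no such cover. Let $\kappa$ be as in Lemma~\ref{lem:bound} and put $\mu=(2^\kappa)^+$, which is a tiny regular cardinal. Using Lemma~\ref{lem:ec}(i) and (ii), we build a tower $(Y_\alpha)_{\alpha\leq\mu}$ of existentially closed covers of $X$. Choose $Y_0$ arbitrarily and take limits at limit ordinals. Given $Y_\alpha$, choose a cover $Z\to Y_\alpha$ without a section, and let $Y_{\alpha+1}$ refine $Z\to X$. Then no map $Y_{\alpha+1}\to Y_\alpha$ is an equivalence.

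For $A\in\X_0$ we have $\map(Y_\mu,A)\simeq\colim_{\alpha<\mu}\map(Y_\alpha,A)$. Choose one base point in each component of each of these spaces. By Lemma~\ref{lem:bound}, their homotopy sets have at most $2^\kappa$ elements in total. Since $\mu$ is regular, all these elements come from a single stage $\alpha<\mu$. Together with Lemma~\ref{lem:ec}(iii), this shows that $\map(Y_\beta,A)\to\map(Y_\mu,A)$ is an equivalence for all $A$ and all $\beta\geq\alpha$. Hence $Y_{\alpha+1}\to Y_\alpha$ is an equivalence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
Assume (i). Then a morphism is an effective epimorphism if and only if $\pi_0\map(Q,-)$ takes it to a surjection for every weakly contractible $Q$. This implies (ii). Proposition~\ref{prop:products} shows that (ii) implies (iii).

Assume (iii). By Proposition~\ref{prop:enough}, the projective objects form a basis $\B$, and Lemma~\ref{lem:projbasis} gives $\X\pyk\simeq\Fun^\times(\B\op,\Sp)$. On the right, geometric realizations are computed objectwise, so the objects of $\B$ are weakly contractible. They are coherent and generate $\X\pyk$. This proves (i).
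\end{proof}

\begin{example}\label{ex:modules}
Let $\Lambda$ be a nonzero tiny ring. Let $\X$ be the $\infty$-topos of functors from the ordinary category of finitely presented $\Lambda$-modules to $\Sp_0$. It is $1$-localic and coherent, and its points are the $\Lambda$-modules. An infinite module is a non-coherent point, so $\X\pyk$ is not an $\infty$-category of pyknotic presheaves.

The chain condition does hold. After passing to covers of $A$ and $V$, we may assume that $A$ is corepresentable, that $V$ is a finite sum of corepresentable functors, and that $E$ is a finite union of images of corepresentable functors. At a point, corepresentable functors and the maps between them become abelian groups and homomorphisms. So each stalk is a finite union of cosets. By Ramsey's theorem, a sufficiently long chain contains a chain $v_1,v_2,v_3$ in one summand whose three edges lie in one coset. This coset then contains
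\[
(v_1,v_2)-(v_1,v_3)+(v_2,v_3)=(v_2,v_2).
\]
Hence $\X\pyk$ is locally weakly contractible. This reflects the classical existence of enough pure-injective modules.
\end{example}

\begin{example}\label{ex:big}
Let $\Lambda$ be a nonzero tiny commutative ring. Let $\X$ be the $\infty$-topos of Zariski, \'etale or fppf sheaves on finitely presented affine $\Lambda$-schemes. Take $A=1$ and $V=\mathbb{A}^1$, and let $E\subseteq\mathbb{A}^1\times\mathbb{A}^1$ be the locus where $v-v'$ is invertible. An algebraically closed field over $\Lambda$ defines a point of $\X$, at which this graph has an infinite chain and no loop. So $\X\pyk$ is not locally weakly contractible, and its effective epimorphisms are not stable under small products. Theorem~\ref{thm:main} and Corollary~\ref{cor:adjoint} still apply to it.
\end{example}

\end{document}
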